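# A direct proof of the Kong–Runkel existence and uniqueness theorem for Cardy algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Runkel proved that every simple modular invariant bulk algebra over a modular tensor category extends to a Cardy algebra, and that the boundary algebra determines the bulk algebra. We give a short proof of the full statement. The main observation is that the Cardy condition is the S-invariance identity of the bulk algebra, multiplied into a simple factor of its underlying algebra. The proof uses no local modules, no Morita theory and no comparison of quantum or Frobenius–Perron dimensions.

## 1. Introduction

Let $\mathcal C$ be a modular tensor category over $\mathbb C$, not necessarily unitary. Put $\mathcal Z=\mathcal C\boxtimes\mathcal C^{\rm rev}$, and let $T:\mathcal Z\to\mathcal C$ be the tensor product functor, with right adjoint $R$. Write $Z(A)\subset R(A)$ for the full centre of $A$ and $e$ for its inclusion. All definitions are recalled in §2.

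**Theorem** (Kong–Runkel [KR, Theorems 3.22, 3.21, 3.18]).

1. **Existence.** Let $L$ be a simple modular invariant commutative symmetric Frobenius algebra in $\mathcal Z$. There are a simple special symmetric Frobenius algebra $A$ in $\mathcal C$ and a morphism $\varphi:L\to R(A)$ such that
   - (i) $L\cong Z(A)$ as Frobenius algebras;
   - (ii) $(A|L,\varphi)$ is a Cardy algebra;
   - (iii) $T(L)\cong\bigoplus_M M^\vee\otimes_AM$ as algebras, where $M$ runs over the isomorphism classes of simple left $A$-modules.
2. **Uniqueness.** If $(A|L,\varphi)$ is a Cardy algebra with $L$ simple and $\dim A\ne0$, then $A$ is special and $(A|L,\varphi)\cong(A|Z(A),e)$.
3. **Construction.** For every special symmetric Frobenius algebra $A$ in $\mathcal C$, the triple $(A|Z(A),e)$ is a Cardy algebra.

Statement 1(i) was announced independently by Müger; see [KR, Remark 3.23].

### Previous proofs

Kong and Runkel first prove part 3, by a lengthy ribbon graph computation. For existence they take a simple factor $A$ of $T(L)$, embed $L$ in $Z(A)$, and show that the embedding is onto by a dimension argument. That step uses part 3, the Kirillov–Ostrik theorem on local modules [KO, Theorem 4.5], and the positivity theorem [ENO, Theorem 2.3]. Statement 1(iii) is imported from [KR0, Proposition 4.3].

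Davydov, Müger, Nikshych and Ostrik [DMNO, Proposition 4.8] classify Lagrangian algebras in the centre of any fusion category, using the Morita theory of fusion categories.

The shortest argument I know for the analogue of 1(i) is that of Ostrik–Utiralova [OU, Theorem 5.13] and Shimizu–Yadav [SY, Theorem 4.5], which also covers non-semisimple categories. It embeds $L$ in a full centre and compares Frobenius–Perron dimensions. It relies on the theorem that full centres are Lagrangian, obtained through Schauenburg's equivalence of Drinfeld centres. To reach the theorem above, one must also relate the Lagrangian condition to modular invariance and supply the Cardy condition.

King and Hardiman [KH] approach modular invariance through the tube category and a dimension condition. They invoke part 3 to obtain Cardy algebras.

### What is new

The contribution is the proof.

- **Existence becomes one computation (§4).** We compose the S-invariance identity with a multiplication. One side unlinks and becomes the annulus operator, and the other collapses to a trace. The result is the Cardy condition. Surjectivity of $L\to Z(A)$, the hard step in the embedding arguments above, is then a formal consequence. Parts 1(i), 1(ii) and 2 do not depend on part 3.
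- **Parts 1(iii) and 3 follow from one short lemma (§6).** In particular, S-invariance of $Z(A)$ is deduced from the Cardy condition.

The inputs are the three textbook facts (F1)–(F3) below and the elementary calculus of Frobenius algebras. No result of [KR] is used. The dimension criterion [KR, Theorem 3.4] and the Morita classification of [KR0] are neither needed nor reproved.

Several ingredients are borrowed. Taking $A$ to be a factor of $T(L)$, and the outline of the uniqueness argument, come from [KR]. The centre projector and its properties go back to [FFRS]. Describing the full centre by central morphisms and natural transformations follows [Da] and [FS]. Lemma 3(c) is a form of the invertibility of Lyubashenko's S-transformation [Ly]. We prove what we need of these.

## 2. Conventions and definitions

### Categories

Categories are taken strict. Juxtaposition is composition, $1$ is an identity morphism and $\mathbb 1$ is the unit object. The dualities are $\mathrm{ev}:V^\vee\otimes V\to\mathbb 1$, $\mathrm{coev}:\mathbb 1\to V\otimes V^\vee$, and their mirror images $\widetilde{\mathrm{ev}}$, $\widetilde{\mathrm{coev}}$. The simple objects of $\mathcal C$ are $U_i$, with $U_0=\mathbb 1$. Put $d_i=\dim U_i\neq0$ and $D=\sum_i d_i^2\ne0$.

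**(F1)** The functor $T(U\boxtimes U')=U\otimes U'$ is faithful and monoidal, and preserves duals and traces. Every $X\in\mathcal Z$ has a half-braiding
$$\gamma^X_V:V\otimes TX\to TX\otimes V,\qquad \gamma^{U\boxtimes U'}_V=(1\otimes c_{V,U'})(c_{U,V}^{-1}\otimes1).$$
It is natural and multiplicative in both $V\in\mathcal C$ and $X\in\mathcal Z$. For $V=TY$ it is the image of the inverse braiding of $\mathcal Z$. This is the usual functor from $\mathcal Z$ to the Drinfeld centre [Mü, §7]. We do not need that it is an equivalence.

**From now on we omit $T$.** Thus $\operatorname{Hom}_{\mathcal Z}(X,Y)\subset\operatorname{Hom}_{\mathcal C}(X,Y)$, and we call elements of the subspace $\mathcal Z$-morphisms. The letters $X,Y$ always denote objects of $\mathcal Z$.

**(F2)** In $\mathcal C$ and in $\mathcal Z$, the pairing $(g,f)\mapsto\operatorname{tr}(gf)$ between opposite Hom spaces is perfect.

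When $f$ runs over a basis of a Hom space, $\bar f$ denotes the corresponding element of the trace-dual basis. For $h\in\operatorname{Hom}_{\mathcal C}(X,Y)$ put
$$E(h)=\sum_b\operatorname{tr}(\bar b h)\,b,$$
where $b$ runs over a basis of $\operatorname{Hom}_{\mathcal Z}(X,Y)$. This is the unique $\mathcal Z$-morphism with $\operatorname{tr}(kE(h))=\operatorname{tr}(kh)$ for all $\mathcal Z$-morphisms $k:Y\to X$.

**(F3)** In a modular category, a ring labelled $\sum_i(d_i/D)U_i$ around a strand $W$ is the projection $\sum_s s\bar s$ onto the trivial isotypic part of $W$. Here $s$ runs over a basis of $\operatorname{Hom}(\mathbb 1,W)$. This is orthogonality of the S-matrix [BK, Corollary 3.1.11].

### Frobenius algebras

For an algebra $(B,m,\eta)$ write $m_3=m(m\otimes1)$ and $f\cdot g=m(f\otimes g)$. Given $\varepsilon:B\to\mathbb 1$, put $\beta=\varepsilon m$ and
$$\langle f,g\rangle_B=\varepsilon\,(f\cdot g)\,\mathrm{coev}_V\qquad(f:V\to B,\ \ g:V^\vee\to B).$$
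The morphism $\varepsilon$ is the counit of a Frobenius structure, necessarily unique, exactly when these pairings are perfect. The structure is symmetric when $\langle f,g\rangle=\langle g,f\rangle$. If $\kappa:\mathbb 1\to B\otimes B$ is the copairing inverse to $\beta$, the coproduct is
$$\Delta=(m\otimes1)(1\otimes\kappa)=(1\otimes m)(\kappa\otimes1).$$
For symmetric $B$ and $h\in\operatorname{End}(B)$,
$$\beta(1\otimes h)\kappa=\operatorname{tr}h=\beta(h\otimes1)\kappa. \tag{1}$$
In a ribbon category, symmetry reads $\beta c_{B,B}(\theta_B\otimes1)=\beta$. So a commutative symmetric Frobenius algebra has trivial twist.

The adjoint of a morphism $h:B\to B'$ between Frobenius algebras is defined by either of the equivalent equations
$$\beta_B(h^*\otimes1)=\beta_{B'}(1\otimes h),\qquad (h\otimes1)\kappa_B=(1\otimes h^*)\kappa_{B'}. \tag{2}$$
Taking adjoints reverses composition and turns monomorphisms into epimorphisms.

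The algebra $B$ is *special* if $m\kappa=\zeta\eta$ with $\zeta\ne0$, and $\varepsilon\eta\ne0$. The first condition makes every left module $(M,\mu)$ a summand of the projective module $B\otimes M$, through $\zeta^{-1}(1\otimes\mu)(\kappa\otimes1)$. Hence it implies that all modules are semisimple.

The algebra $B$ is *simple* if it is a simple bimodule, and *haploid* if $\operatorname{Hom}(\mathbb 1,B)$ is one-dimensional. For algebras in $\mathcal Z$, both terms refer to $\mathcal Z$. A haploid Frobenius algebra has $\varepsilon\eta=\langle\eta,\eta\rangle\ne0$. A simple commutative algebra is haploid, by Schur's lemma.

### The algebra $R(A)$

Let $A$ be a symmetric Frobenius algebra in $\mathcal C$. Put
$$R(A)=\bigoplus_i(A\otimes U_i^\vee)\boxtimes U_i,\qquad \rho=\sum_i1_A\otimes\mathrm{ev}_{U_i}\in\operatorname{Hom}_{\mathcal C}(R(A),A).$$
The map
$$\operatorname{Hom}_{\mathcal Z}(X,R(A))\to\operatorname{Hom}_{\mathcal C}(X,A),\qquad u\mapsto\rho u, \tag{3}$$
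is bijective, since for $X=V\boxtimes U_i$ it just bends the $U_i$ strand.

Give $R(A)$ the unique algebra structure in $\mathcal Z$ for which $\rho$ is an algebra map. Give it the counit that is $D\varepsilon_A$ on the summand $i=0$ and zero elsewhere. These are the conventions of [KR, §2.4]. A $\mathcal Z$-morphism $\mathbb 1\to R(A)$ lands in the summand $i=0$, so
$$\langle u,v\rangle_{R(A)}=D\,\langle\rho u,\rho v\rangle_A \tag{4}$$
for $\mathcal Z$-morphisms $u,v$. By (3) and (4), $R(A)$ is symmetric Frobenius.

### Central morphisms and the annulus operator

Let $B$ be a symmetric Frobenius algebra in $\mathcal C$, possibly coming from $\mathcal Z$. For $f\in\operatorname{Hom}_{\mathcal C}(X,B)$ put
$$f[V]=(f\otimes1)\gamma^X_V:\ V\otimes X\to B\otimes V.$$
This is natural in $V$, and $(fu)[V]=f[V](1\otimes u)$ for every $\mathcal Z$-morphism $u$. Call $f$ *central* if $m\,f[B]=m(1\otimes f)$. Define
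$$P_B(f)=m_3(1\otimes f[B])(\kappa\otimes1):\ X\to B.$$
For vector spaces, with $\kappa=\sum a_n\otimes a^n$, this is the familiar map $x\mapsto\sum a_nf(x)a^n$.

We have $P_B(fu)=P_B(f)u$ for $\mathcal Z$-morphisms $u$. Multiplicativity of $\gamma$ gives
$$(f\cdot g)[V]=(m\otimes1)(1\otimes g[V])(f[V]\otimes1), \tag{5}$$
$$P_B(f)[V]=(m_3\otimes1)(1\otimes f[B\otimes V])(\kappa\otimes1). \tag{6}$$

Write $P=P_{R(A)}(1)$, a $\mathcal Z$-endomorphism of $R(A)$. This is the morphism $P^l_{R(A)}$ of [KR]. Its diagram is a loop with two legs attached on opposite sides, one of which crosses the loop. It does not matter which leg crosses: after closing up with any test morphism, the two diagrams agree on the sphere up to the Frobenius relation.

### Cardy algebras

Let $L$ be a commutative symmetric Frobenius algebra in $\mathcal Z$. The morphism
$$\tau_X=(m\otimes1)(1\otimes\gamma^L_X\gamma^X_L)(\kappa_L\otimes1):\ X\to L\otimes X$$
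is an $L$-loop around $X$ with one outgoing leg. The sense of linking does not matter, because turning the loop over costs only a braiding at the product and a twist.

The twist of $L$ is trivial, so $L$ is *modular invariant* exactly when it is S-invariant:
$$\tau_X=D\sum_b(1\otimes\bar b)\,\Delta_L\,b\qquad\text{for all }X\in\mathcal Z. \tag{S}$$
Here $b$ runs over a basis of $\operatorname{Hom}_{\mathcal Z}(X,L)$. This is the condition of [KR, Definitions 3.1 and 3.14] with the $L$-leg bent upwards. Indeed, $\mathcal Z$ has global dimension $D^2$, so by (F3) the weighted ring in their Definition 3.1 is $D$ times the projection onto the trivial part of $L^\vee\otimes X$.

A *Cardy algebra* $(A|L,\varphi)$ consists of a symmetric Frobenius algebra $A$ in $\mathcal C$, a modular invariant $L$ as above, and a central algebra map $\varphi:L\to R(A)$ in $\mathcal Z$ satisfying the *Cardy condition*
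$$\varphi\varphi^*=P.$$
An isomorphism of Cardy algebras is a pair of Frobenius algebra isomorphisms intertwining the maps $\varphi$.

If $A$ is special, with $m\kappa_A=\zeta\eta_A$, its *full centre* $e:Z(A)\hookrightarrow R(A)$ is the image of $P$. It carries the induced product and the counit $\zeta^{-1}\varepsilon_{R(A)}e$. We check in §5 that this is a commutative symmetric Frobenius algebra.

## 3. The axioms as statements in $\mathcal C$

**Lemma 1.** Let $A\in\mathcal C$ and $L\in\mathcal Z$ be symmetric Frobenius algebras. Let $\varphi:L\to R(A)$ and $u:X\to R(A)$ be $\mathcal Z$-morphisms, and put $\iota=\rho\varphi$.

- (a) $\varphi^*u=D\,E(\iota^*\rho u)$.
- (b) The adjoint $\rho^*$ equals $\sigma:=\sum_i(d_i/D)\,1_A\otimes\widetilde{\mathrm{coev}}_{U_i}$, and $\rho P=P_A(\rho)$.
- (c) The morphism $\varphi$ is central if and only if $\iota$ is. Moreover, $\varphi\varphi^*=P$ if and only if
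$$P_A(f)=D\,\iota\,E(\iota^*f)\qquad\text{for all }X\in\mathcal Z,\ f\in\operatorname{Hom}_{\mathcal C}(X,A). \tag{C}$$

*Proof.* (a) For a $\mathcal Z$-morphism $v:X^\vee\to L$, equations (2) and (4) give
$$\langle\varphi^*u,v\rangle_L=\langle u,\varphi v\rangle_{R(A)}=D\langle\rho u,\iota v\rangle_A=D\langle\iota^*\rho u,v\rangle_L.$$
The functionals $\langle-,v\rangle_L$ are exactly the functionals $\operatorname{tr}(k\,-)$ with $k\in\operatorname{Hom}_{\mathcal Z}(L,X)$. This proves (a).

(b) Taking $\varphi=u=1$ in (a) gives $D\,E(\rho^*\rho)=1$. So $D\operatorname{tr}(\rho w\rho^*)=\operatorname{tr}w$ for every $\mathcal Z$-endomorphism $w=\bigoplus_i w_i\boxtimes1$ of $R(A)$. Directly from the definitions,
$$D\operatorname{tr}(\rho w\sigma)=\sum_id_i\operatorname{tr}w_i=\operatorname{tr}w.$$
By (3), $\rho w$ ranges over all of $\operatorname{Hom}_{\mathcal C}(R(A),A)$. Hence $\rho^*=\sigma$ by (F2).

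It follows that $\rho\rho^*=\sum_id_i^2/D=1$, so $(\rho\otimes\rho)\kappa_{R(A)}=\kappa_A$ by (2). Since $\rho$ is an algebra map, naturality gives $\rho P=P_A(\rho)$.

(c) By (3), centrality of $\varphi$ can be tested after composing with $\rho$. It then reads
$$m\,\iota[A]\,(\rho\otimes1)=m(1\otimes\iota)(\rho\otimes1),$$
and $\rho$ is a split epimorphism. This proves the first claim.

Likewise, $\varphi\varphi^*=P$ holds if and only if $\iota\varphi^*u=\rho Pu$ for all $u$. By (a) and (b), this is (C) with $f=\rho u$. ∎

## 4. Existence: from (S) to (C)

We prove part 1(ii). Let $L$ be as in part 1.

**Step 1: the boundary algebra.** Since $L$ is haploid, (S) for $X=\mathbb 1$ reads
$$m\kappa_L=\frac{D}{\varepsilon_L\eta_L}\,\eta_L .$$
So the $L$-modules in $\mathcal C$ are semisimple. The algebra $H=\operatorname{Hom}_{\mathcal C}(\mathbb 1,L)$ is the opposite of the endomorphism algebra of the regular module, and is therefore semisimple. Each $z\in H$ is central, because
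$$m(z\otimes1)=m\gamma^L_L(z\otimes1)=m(1\otimes z).$$
Thus $H\cong\mathbb C^n$.

A primitive idempotent of $H$ cuts out a haploid direct factor $A$ of the algebra $L$ in $\mathcal C$. Let $\iota:L\to A$ be the projection and $j:A\to L$ the inclusion. With the counit $\varepsilon_A=\varepsilon_Lj$, the algebra $A$ is symmetric Frobenius, and
$$\iota^*=j,\qquad(\iota\otimes\iota)\kappa_L=\kappa_A,\qquad a:=\varepsilon_A\eta_A\ne0.$$
Hence $A$ is special. Its regular module is semisimple with endomorphism algebra $\mathbb C$, so $A$ is simple. The algebra map $\iota$ is central, since
$$m\,\iota[A]=\iota\,m\gamma^L_L(j\otimes1)=\iota\,m(j\otimes1)=m(1\otimes\iota).$$

**Step 2: the computation.** Let $f\in\operatorname{Hom}_{\mathcal C}(X,A)$. Compose both sides of (S) with $m(\iota\otimes f):L\otimes X\to A$.

On the left side, centrality of $\iota$ removes one of the two crossings:
$$m(\iota\otimes f)\gamma^L_X=m\,\iota[A]\,(f\otimes1)=m(f\otimes\iota).$$
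Therefore
$$m(\iota\otimes f)\tau_X=m_3\big(\iota\otimes(f\otimes\iota)\gamma^X_L\big)(\kappa_L\otimes1)=m_3(1\otimes f[A])\big((\iota\otimes\iota)\kappa_L\otimes1\big)=P_A(f).$$

On the right side, $\Delta_L=(m\otimes1)(1\otimes\kappa_L)$ and (2) give
$$m(\iota\otimes f\bar b)\Delta_Lb=(\iota b)\cdot z_b,\qquad z_b=m(\iota\otimes f\bar b)\kappa_L=m(1\otimes f\bar b\,\iota^*)\kappa_A .$$
Since $A$ is haploid, $z_b$ is a multiple of $\eta_A$. By (1), $\varepsilon_Az_b=\operatorname{tr}(\bar b\,\iota^*f)$. So (S) becomes
$$P_A(f)=\frac Da\sum_b\operatorname{tr}(\bar b\,\iota^*f)\,\iota b=\frac Da\,\iota\,E(\iota^*f). \tag{7}$$

**Step 3: normalisation.** Replace $\varepsilon_A$ by $t\varepsilon_A$, where $t^2a=1$. This divides $P_A$ by $t$ and multiplies $\iota^*$ by $t$, so (7) becomes (C).

Let $\varphi:L\to R(A)$ correspond to $\iota$ under (3). It is an algebra map because $\iota$ and $\rho$ are. By Lemma 1(c), $(A|L,\varphi)$ is a Cardy algebra. ∎

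## 5. The full centre and uniqueness

**Lemma 2.** Let $B$ be a symmetric Frobenius algebra with $m\kappa=\zeta\eta$. Let $f:X\to B$ be arbitrary and let $g:Y\to B$ be central.

- (a) $P_B(f)$ is central, and $P_B(g)=\zeta g$.
- (b) If $f$ is central, so is $f\cdot g$.
- (c) If $Y=X^\vee$, then $\langle P_B(f),g\rangle=\zeta\langle f,g\rangle$.

*Proof.* By (6), naturality and the two formulas for $\Delta$, both $m\,P_B(f)[B]$ and $m(1\otimes P_B(f))$ equal $m_3(1\otimes f[B])(\Delta\otimes1)$. So $P_B(f)$ is central.

By (5) and centrality of $g$, we have $m\,(f\cdot g)[B]=(m\,f[B])\cdot g$. This gives (b), and also $P_B(f\cdot g)=P_B(f)\cdot g$. Taking $f=\eta$ completes (a).

For (c), put $z=(f\cdot g)\,\mathrm{coev}_X$ and $\ell=m(z\otimes1)$. Since $\mathrm{coev}_X$ is a $\mathcal Z$-morphism, (1) gives
$$\langle P_B(f),g\rangle=\varepsilon P_B(z)=\beta(1\otimes\ell)\kappa=\beta(\ell\otimes1)\kappa=\zeta\,\varepsilon z.\qquad∎$$

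**The structure of $Z(A)$.** Let $A$ be special, with $m\kappa_A=\zeta\eta_A$. Then $m\kappa_{R(A)}=\zeta\eta_{R(A)}$, as one sees by applying $\rho$. So Lemma 2 applies to $R(A)$.

By (a), $P^2=\zeta P$, and a $\mathcal Z$-morphism into $R(A)$ factors through $Z(A)$ exactly when it is central. By (b), $Z(A)$ is a subalgebra. It is commutative because $e$ is central.

Write $P=\zeta er$ with $re=1$. For $\mathcal Z$-morphisms $u:X\to R(A)$ and $v:X^\vee\to Z(A)$, part (c) gives
$$\langle u,ev\rangle_{R(A)}=\langle eru,ev\rangle_{R(A)}=\zeta\langle ru,v\rangle_{Z(A)}.$$
So the pairing of $Z(A)$, which is symmetric by restriction, is perfect, and $e^*=\zeta r$. Thus $Z(A)$ is a commutative symmetric Frobenius algebra, $e$ is a central algebra map, and
$$ee^*=P. \tag{8}$$

**Proof of part 2.** Put $\iota=\rho\varphi$, and take $X=\mathbb 1$ and $f=\eta_A$ in (C). Since $L$ is haploid,
$$m\kappa_A=D\,\iota\,E(\iota^*\eta_A)=\zeta\eta_A$$
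for some scalar $\zeta$. By (1), $\zeta\,\varepsilon_A\eta_A=\dim A\ne0$. So $A$ is special.

The kernel of $\varphi$ is a proper ideal of the simple algebra $L$. Hence $\varphi$ is a monomorphism, $\varphi^*$ is an epimorphism, and
$$\operatorname{im}\varphi=\operatorname{im}\varphi\varphi^*=\operatorname{im}P=Z(A).$$
So $\varphi=eg$ for an algebra isomorphism $g:L\to Z(A)$.

From $\varphi\varphi^*\varphi=P\varphi=\zeta\varphi$ we get $\varphi^*\varphi=\zeta$. Therefore
$$\varepsilon_{R(A)}\varphi=\beta_{R(A)}(\varphi\eta_L\otimes\varphi)=\beta_L(\varphi^*\varphi\eta_L\otimes1)=\zeta\varepsilon_L.$$
Thus $g$ preserves counits and is an isomorphism of Frobenius algebras. The pair $(1_A,g)$ is the required isomorphism of Cardy algebras. ∎

**Proof of part 1(i).** The algebra $A$ of §4 is special, so $\dim A\neq0$ by (1). Apply part 2. ∎

## 6. The remaining statements

Let $A$ be any special symmetric Frobenius algebra in $\mathcal C$. Write $\kappa=\kappa_A$ and $m\kappa=\zeta\eta$, and put $L=Z(A)$ and $\iota=\rho e$. For $k\in\operatorname{Hom}_{\mathcal C}(V,R(A))$ define
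$$\Theta(k)_U=\rho[U]\,(1\otimes k):\ U\otimes V\to A\otimes U .$$

**Lemma 3.**

- (a) $\Theta(\sigma)_W=\sum_s(1_A\otimes s)(\bar s\otimes1_A)$, where $s$ runs over a basis of $\operatorname{Hom}_{\mathcal C}(\mathbb 1,W)$.
- (b) $\Theta(Pk)_U=(m_3\otimes1)(1\otimes\Theta(k)_{A\otimes U})(\kappa\otimes1)$.
- (c) $\Theta$ is a bijection from $\operatorname{Hom}_{\mathcal C}(V,R(A))$ onto the space of families $U\otimes V\to A\otimes U$ natural in $U\in\mathcal C$.

*Proof.* (a) In $\gamma^{R(A)}_W$, the strands $U_i^\vee$ and $U_i$ pass on opposite sides of $W$. The cup in $\sigma$ and the cap in $\rho$ close them into a ring around $W$ of weight $d_i/D$. Apply (F3).

(b) By Lemma 1(b), $\Theta(Pk)_U=P_A(\rho)[U]\,(1\otimes k)$. Apply (6).

(c) A natural family is an arbitrary choice of components at the $U_i$. So both spaces have dimension $\sum_i\dim\operatorname{Hom}(U_i\otimes V,A\otimes U_i)$, and it suffices to prove surjectivity. Given $g:U_j\otimes V\to A\otimes U_j$, put
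$$k=(1\otimes\mathrm{ev}_{U_j})\big(\gamma^{R(A)}_{U_j^\vee}(1\otimes\sigma)\otimes1\big)(1\otimes g)(\widetilde{\mathrm{coev}}_{U_j}\otimes1_V).$$
Multiplicativity of $\gamma$ gives
$$\Theta(k)_{U_i}=(1\otimes\mathrm{ev}_{U_j})\big(\Theta(\sigma)_{U_i\otimes U_j^\vee}\otimes1\big)(1\otimes g)(1_{U_i}\otimes\widetilde{\mathrm{coev}}_{U_j}\otimes1_V).$$
By (a), this vanishes for $i\ne j$. For $i=j$, take $s=\mathrm{coev}$ and $\bar s=\widetilde{\mathrm{ev}}/d_j$. The zigzag identities then give $g/d_j$. ∎

### Proof of part 1(iii)

By 1(i), it suffices to treat $L=Z(A)$.

For a left $A$-module $(M,\mu)$, the algebra $M^\vee\otimes_AM$ is its internal endomorphism algebra. That is,
$$\operatorname{Hom}_{\mathcal C}(V,M^\vee\otimes_AM)=\operatorname{Hom}_A(M\otimes V,M),$$
and algebra maps into it are the $A$-linear right actions on $M$.

The morphism $\mu\,\iota[M]:M\otimes L\to M$ is natural in $M$. It is $A$-linear because $\iota$ is central. By (5), it is a right action because $\iota$ is an algebra map. So we obtain an algebra map in $\mathcal C$,
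$$\Phi:L\to\bigoplus_{M\text{ simple}}M^\vee\otimes_AM.$$
We show that $\operatorname{Hom}_{\mathcal C}(V,\Phi)$ is bijective for every $V$.

By semisimplicity, a morphism from $V$ to the target is a family $\nu_M\in\operatorname{Hom}_A(M\otimes V,M)$ natural in all modules $M$. Every module is a quotient of a free one, so $\nu$ is determined by the natural family
$$\hat\nu_U=\nu_{A\otimes U}(\eta\otimes1):\ U\otimes V\to A\otimes U.$$
For $h:V\to L$ and $\nu=\Phi h$, we have $\hat\nu_U=\iota[U](1\otimes h)=\Theta(eh)_U$. Injectivity follows from Lemma 3(c).

For surjectivity, let $\nu$ be given, and choose $k$ with $\Theta(k)=\hat\nu$. Naturality of $\nu$ for the module map $m\otimes1_U$ gives $(m\otimes1)\hat\nu_{A\otimes U}=\nu_{A\otimes U}$. By Lemma 3(b) and $A$-linearity,
$$\Theta(Pk)_U=(m\otimes1)(1\otimes\nu_{A\otimes U})(\kappa\otimes1)=\nu_{A\otimes U}(m\kappa\otimes1)=\zeta\hat\nu_U.$$
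Since $P=\zeta er$, this says that $\nu=\Phi\,rk$. So $\Phi$ is an isomorphism. ∎

### Proof of part 3: from (C) to (S)

By §5, only (S) remains to be shown. By (8) and Lemma 1(c), we may use (C).

Fix $X\in\mathcal Z$. Let $f$ run over a basis of $\operatorname{Hom}_{\mathcal C}(X,A)$, and $b$ over a basis of $\operatorname{Hom}_{\mathcal Z}(X,L)$. By (1), the morphisms $s=(1\otimes\bar f)\kappa$ form a basis of $\operatorname{Hom}_{\mathcal C}(\mathbb 1,A\otimes X)$, with dual basis $\bar s=\beta_A(1\otimes f)$. Also $e\iota^*=ee^*\rho^*=P\sigma$. So Lemma 3(a) and (b) give
$$K:=\iota[X]\,(1\otimes\iota^*)=\Theta(P\sigma)_X=\sum_f(1\otimes\bar f)\,\Delta_A\,m\,(f\otimes1). \tag{9}$$
Now compute:
$$
\begin{aligned}
(\iota\otimes1)\tau_X
&=(m\otimes1)\big(\iota\otimes\iota[X]\gamma^X_L\big)(\kappa_L\otimes1)
&&\text{since }\iota\text{ is an algebra map}\\
&=(m\otimes1)\big(1\otimes K\gamma^X_A\big)(\kappa\otimes1)
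&&\text{by (2) and naturality}\\
&=\sum_f(1\otimes\bar f)\,\Delta_A\,P_A(f)
&&\text{by (9) and the Frobenius relation}\\
&=D\sum_{f,b}\operatorname{tr}(\bar b\,\iota^*f)\,(1\otimes\bar f)\,\Delta_A\,\iota b
&&\text{by (C)}\\
&=D\sum_b(1\otimes\bar b\,\iota^*)\,\Delta_A\,\iota b
&&\text{by (F2)}\\
&=(\iota\otimes1)\,D\sum_b(1\otimes\bar b)\,\Delta_L\,b .
\end{aligned}
$$
The last step uses $(1\otimes\iota^*)\Delta_A\iota=(\iota\otimes1)\Delta_L$. This follows from (2) and $\Delta=(m\otimes1)(1\otimes\kappa)$, because $\iota$ is an algebra map.

It remains to cancel $\iota\otimes1$. Bending the outgoing $X$ strand turns the two sides of (S) into $\mathcal Z$-morphisms $X\otimes X^\vee\to L$. We have shown that they agree after composition with $\iota=\rho e$. By (3), and since $e$ is a monomorphism, they are equal. This proves (S) and completes the proof of the theorem. ∎
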